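\documentclass{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\co}{\mathcal O}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\cn}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\lr}{\longrightarrow}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\title[Base change without residues]{Base Change for Cohen--Macaulay Maps without Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sastry proved that the dualizing sheaf of a finite type Cohen--Macaulay map $f$ of Noetherian schemes commutes with every Noetherian base change, compatibly with the integrals of all equidimensional compactifications and, for smooth $f$, with Verdier's isomorphism. We give a short proof of the whole theorem. For a change of rings $A\to A'$ we identify the base change map with the tautological map $\Phi(A)\otimes_AA'\to\Phi(A')$ of the functor $\Phi=H^{-r}f^!$, where $r$ is the relative dimension. It is therefore independent of the compactification, and it is invertible because $\Phi$ is right exact and preserves direct sums. The smooth case is settled by pulling back one Koszul class. No local cohomology, local duality or completion is used, and the only base change theorem for $f^!$ that we assume is the flat one.
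\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We work with Grothendieck duality as founded by Deligne and Verdier \cite{del}, \cite{verd}. In that setting Sastry \cite{sastry} extended Conrad's base change theorem for dualizing sheaves \cite{conrad} to maps which need not be proper, over schemes which need not have dualizing complexes. The purpose of this note is to derive Sastry's theorem directly from the foundations.

All schemes are Noetherian. We write $Z_{qc}$ for the category of quasi-coherent sheaves on $Z$, and $D^+_{qc}(Z)$ for the bounded below derived category of $\co_Z$-modules with quasi-coherent cohomology. On an affine scheme we do not distinguish quasi-coherent sheaves from modules. If $q$ is an affine map, then $Rq_*$ commutes with cohomology sheaves on $D^+_{qc}$, and we write $q_*$ for it. A \emph{compactification} of $f:X\to Y$ is a proper map $p:P\to Y$ such that $X$ is an open $Y$-subscheme of $P$. We do not ask that $X$ be dense. It is an \emph{$r$-compactification} if all fibers of $p$ have dimension at most $r$. Both notions survive base change and the shrinking of $X$.

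Given $g:Y'\to Y$, a prime denotes base change along $g$, and the projections are named as follows:
\[
\begin{CD}
X' @>{g'}>> X\\ @V{f'}VV @VV{f}V\\ Y' @>>{g}> Y
\end{CD}
\qquad\qquad\qquad
\begin{CD}
P' @>{q}>> P\\ @V{p'}VV @VV{p}V\\ Y' @>>{g}> Y.
\end{CD}
\]

We take the following from duality theory. For (D1)--(D3) see \cite[Theorems 1, 2 and Corollary 1]{verd} and, without restriction on Krull dimension, \cite{formal} or \cite[Chapter 4]{notes}. For (D4) see \cite[III, \S6]{RD}.

\begin{enumerate}
\item[(D1)] \emph{Existence.} For $p:P\to Y$ proper, $Rp_*:D^+_{qc}(P)\to D^+_{qc}(Y)$ has a right adjoint $p^!$. We denote the counit by $T_p:Rp_*p^!\to1$.

\item[(D2)] \emph{Flat base change.} If $g$ is flat, the map $q^*p^!\to p'^!g^*$ adjoint to $Rp'_*q^*p^!\cong g^*Rp_*p^!\to g^*$ is an isomorphism.

\item[(D3)] \emph{Locality.} For a map $h:P_1\to P_2$ of proper $Y$-schemes, let $T_h:Rh_*p_1^!\to p_2^!$ be the natural transformation determined by
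\begin{equation}\label{eq:Th}
T_{p_2}\circ Rp_{2*}(T_h)=T_{p_1}.
\end{equation}
Call $h$ a \emph{domination} if the $p_i$ are compactifications of $f$, $h$ is the identity on $X$, and $h^{-1}(X)=X$. In that case $T_h$ restricts to an isomorphism $p_1^!|_X\iso p_2^!|_X$; this is (D2) for $h$ and the inclusion $X\subset P_2$. Any two compactifications are dominated by a third, the schematic closure of $X$ in their product. The resulting identifications of the functors $p^!|_X$ are transitive and compatible with shrinking $X$. The common value is $f^!$.

\item[(D4)] \emph{Closed immersions.} For a closed immersion $i:Z\to P$ one has $i_*i^!=R\sHom(\co_Z,-)$, and $T_i$ is induced by $\co_P\to\co_Z$.
\end{enumerate}

For smooth maps we also use Verdier's isomorphism, which is part of the statement to be proved.

\subsection{The question:}\label{ss:question}
Let $f:X\to Y$ be \emph{Cohen--Macaulay of relative dimension $r$}, that is, flat and of finite type, with non-empty fibers Cohen--Macaulay of pure dimension $r$. Put $\omega_f=H^{-r}(f^!\co_Y)$. If $p$ is an $r$-compactification of $f$, the universal property of $\omega_p=H^{-r}(p^!\co_Y)$ produces a map $q^*\omega_p\to\omega_{p'}$, which restricts to a map $g'^*\omega_f\to\omega_{f'}$. One has to show that this restriction does not depend on $p$, that it is invertible, and that for smooth $f$ it is the pull-back of differential forms.

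There are two obstacles. The map $p$ need not be flat. Moreover a compactification dominating two $r$-compactifications may have fibers of dimension greater than $r$, and then the construction does not apply to it. Both obstacles disappear if one pushes forward along $g$ instead of pulling back. There is a map $Rq_*p'^!\to p^!Rg_*$ for \emph{every} proper $p$, and it is compatible with dominations for formal reasons. It converts our question into one about the single functor $H^{-r}f^!$. What has to be known about that functor depends only on its isomorphism class. So it may be computed from any local embedding, and the computation never has to be compared with a trace.

\begin{rem}[Earlier work]\label{rmk:earlier}
Conrad's proof \cite{conrad} rests on residual complexes. Sastry's proof \cite{sastry} constructs residues along complete intersections that are finite over the base, proves a local duality theorem for them and its compatibility with base change, and finds enough such subschemes by completing the base. It is the proof invoked in the later theory of traces and residues of Nayak and Sastry \cite{NS}.

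When $f$ itself is proper, invertibility now follows from tor-independent base change for quasi-perfect maps \cite{LN}; see also \cite[Chapter 4]{notes}. That theorem does not apply to a non-flat $p$ and an arbitrary $g$, a difficulty pointed out in \cite[Duality for Schemes, ``Base change for upper shriek'']{stacks}. The section ``Relative dualizing complexes'' of the same chapter obtains a base change isomorphism for flat $f$ from a theory of complexes rigidified along the diagonal. To recover Sastry's theorem in that way one would still have to compare this isomorphism with the maps coming from non-flat compactifications, and with Verdier's isomorphism. We use none of these results.

Most of our individual ingredients are known. For proper maps, the functor right adjoint to $R^rp_*$, and the idea of studying base change by comparing it with a tensor product functor, go back to Kleiman \cite{kleiman}. This is the closest antecedent of Proposition~\ref{prop:formula}. Lemma~\ref{lem:watts} is due to Eilenberg and Watts \cite{eilenberg}, \cite{watts}. The map $Rq_*p'^!\to p^!Rg_*$ is standard. Chatzistamatiou and R\"ulling \cite[\S3]{CR} study it, also for non-proper $f$, when $g$ is proper and dualizing complexes exist. The $\Ext$ computation in Section~\ref{s:exact} is the classical local description of a dualizing sheaf (cf.\ \cite[Lemma 1]{dps}, \cite[\S3.5]{conrad}), here with coefficients. The passage from sections to the diagonal in \ref{ss:diagonal} is taken from \cite[\S7]{sastry}. Our contribution is the observation that formula \eqref{eq:key} and the direct proof of Lemma~\ref{lem:section} together replace the whole theory of residues in the proof.
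\end{rem}

\section{The Main Results}\label{s:results}

\subsection{Verdier's isomorphism:}\label{ss:verdier}
For $f$ separated and smooth of relative dimension $r$, Verdier \cite[Theorem 3]{verd} deduces from flat base change an isomorphism $f^!\co_Y\cong\Omega^r_f[r]$. It is local on $X$, so it gives
\begin{equation}\label{eq:verdier}
\omega_f\iso\Omega^r_f
\end{equation}
for non-separated smooth maps as well. Its construction is recalled in \ref{ss:construction}.

\subsection{Kleiman's functor and the base change map:}\label{ss:kleiman}
Fix $r\ge0$. If $f$ has a compactification, put
\[
f^K=H^{-r}f^!:Y_{qc}\lr X_{qc},\qquad \omega_f=f^K\co_Y.
\]
Any map of finite type has compactifications locally on its source, so by (D3) these definitions extend to all such maps by gluing sheaves.

Let $p:P\to Y$ be proper with fibers of dimension at most $r$. Then $R^ip_*$ vanishes on $P_{qc}$ for $i>r$, by \cite[III, 4.2.2]{ega} and passage to direct limits. For $\cf\in P_{qc}$, $\cg\in Y_{qc}$ and $j>r$ we get
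\[
\Hom(\cf[j],p^!\cg)=\Hom(Rp_*\cf[j],\cg)=0.
\]
Taking for $\cf$ the lowest cohomology sheaf of $p^!\cg$, we see that $p^!\cg$ has no cohomology in degrees below $-r$. So there is a truncation map $p^K\cg[r]\to p^!\cg$. Together with $T_p$ it gives an \emph{integral} $\int_p^{\cg}:R^rp_*p^K\cg\to\cg$, natural in $\cg$. For $j=r$ the adjunction becomes the bijection
\begin{equation}\label{eq:kleiman}
\Hom_P(\cf,p^K\cg)\iso\Hom_Y(R^rp_*\cf,\cg),\qquad
\varphi\mapsto{\textstyle\int_p^{\cg}}\circ R^rp_*\varphi .
\end{equation}
We abbreviate $\int_p^{\co_Y}$ to $\int_p$.

Let $A$ be a ring and $\Phi$ an $A$-linear functor from $A$-modules to quasi-coherent sheaves on some $A$-scheme. For $m\in M$ let $\lambda_m:A\to M$ be the map $a\mapsto am$. There is a natural map
\[
w^\Phi_M:\Phi(A)\otimes_AM\lr\Phi(M),\qquad x\otimes m\mapsto\Phi(\lambda_m)(x).
\]

\begin{lem}[Eilenberg, Watts]\label{lem:watts}
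If $\Phi$ is right exact and preserves direct sums, then $w^\Phi_M$ is an isomorphism for every $M$.
\end{lem}

\begin{proof}
This is clear for $M=A$, hence for free modules. Apply both sides to a free presentation of $M$.
\end{proof}

For $p$ as above and any $g$, the natural map $b:g^*R^rp_*\cf\to R^rp'_*q^*\cf$ is an isomorphism. Indeed, when $Y=\spec A$ and $Y'=\spec A'$ it is $w^\Phi_{A'}$ for $\Phi(M)=H^r(P,\cf\otimes_AM)$, and the lemma applies. By \eqref{eq:kleiman} for $p'$ there is therefore a unique map
\begin{equation}\label{eq:theta}
\theta^p_g:q^*\omega_p\lr\omega_{p'}\qquad\text{with}\qquad
{\textstyle\int_{p'}}\circ R^rp'_*(\theta^p_g)\circ b=g^*{\textstyle\int_p}.
\end{equation}

We can now state Sastry's theorem \cite[Theorems 2.2.1 and 2.2.2]{sastry}. The equidimensional compactifications considered there are special cases of $r$-compactifications. Part (a) is stated there for Cohen--Macaulay $f$ only.

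\begin{thm}\label{thm:one}
Let $f:X\to Y$ have an $r$-compactification $p$, and let $g:Y'\to Y$ be any map.
\begin{enumerate}
\item[(a)] The map $\theta^f_g:=\theta^p_g|_{X'}:g'^*\omega_f\to\omega_{f'}$ is the same for all $r$-compactifications $p$ of $f$.
\item[(b)] If $f$ is Cohen--Macaulay of relative dimension $r$, then $\theta^f_g$ is an isomorphism.
\item[(c)] If $f$ is smooth of relative dimension $r$, then the isomorphisms \eqref{eq:verdier} for $f$ and $f'$ carry $\theta^f_g$ to the canonical isomorphism $g'^*\Omega^r_f\cong\Omega^r_{f'}$.
\end{enumerate}
\end{thm}

Here $\omega_p|_X$ and $\omega_{p'}|_{X'}$ are identified with $\omega_f$ and $\omega_{f'}$ by (D3). The global form of the theorem follows at once.

\begin{thm}\label{thm:two}
Let $f:X\to Y$ be Cohen--Macaulay of relative dimension $r$, not necessarily separated, and let $g:Y'\to Y$ be any map.
\begin{enumerate}
\item[(a)] There is a unique isomorphism $\theta^f_g:g'^*\omega_f\iso\omega_{f'}$ which restricts to $\theta^{f|U}_g$ on $g'^{-1}(U)$ for every open $U\subset X$ having an $r$-compactification. The open sets having an equidimensional one already determine it.
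\item[(b)] If $f$ is smooth, \eqref{eq:verdier} carries $\theta^f_g$ to the canonical isomorphism $g'^*\Omega^r_f\cong\Omega^r_{f'}$.
\end{enumerate}
\end{thm}

\begin{proof}[Deduction from Theorem~\ref{thm:one}]
Each point of $X$ has an affine neighborhood $U$ with a quasi-finite $Y$-map to $\Aff^r_Y\subset\PP^r_Y$ \cite[Tag 00QE]{stacks}. By Zariski's Main Theorem \cite[IV, 8.12.6]{ega}, $U$ is open in a scheme $P$ finite over $\PP^r_Y$, and we may take $U$ dense. This is an $r$-compactification. Its non-empty fibers have pure dimension $r$, because the locus where the local fiber dimension is at least $r$ is closed \cite[IV, 13.1.3]{ega} and contains $U$. (If dominance is wanted, add a disjoint copy of $\PP^r_Y$.)

Compactifications of $U_1$ and of $U_2$ are both compactifications of $U_1\cap U_2$. So the maps $\theta^{f|U}_g$ glue, by Theorem~\ref{thm:one}(a). The other assertions are local on $X$.
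\end{proof}

\begin{rem}\label{rmk:formal}
The uniqueness in \eqref{eq:theta} has three immediate consequences.
\begin{enumerate}
\item[(i)] For $g_1:Y''\to Y'$, with projection $q_1:P''\to P'$, we have $\theta^p_{gg_1}=\theta^{p'}_{g_1}\circ q_1^*\theta^p_g$. Indeed the maps $b$ are transitive, so the right side satisfies the equation defining the left side.
\item[(ii)] For flat $g$, the map $\theta^p_g$ is $H^{-r}$ of the isomorphism in (D2), since the latter is compatible with traces by definition.
\item[(iii)] By (D2), the pair $(p^!,T_p)$ restricts over an open subset of $Y$ to the corresponding pair for the restricted map. Hence $T_h$, $\int_p$ and $\theta^p_g$ are compatible with shrinking $Y$ and $Y'$. In particular Theorem~\ref{thm:one} is local on $Y$ and $Y'$.
\end{enumerate}
\end{rem}

\section{Main Ideas}\label{s:ideas}

In this section and the next two, $Y=\spec A$ and $Y'=\spec A'$, and $g$ is given by $\eta:A\to A'$. The maps $g'$ and $q$ are then affine, and $q_*q^*\cf=\cf\otimes_AA'$. We denote a map of sheaves and its effect on cohomology by the same symbol, so that \eqref{eq:theta} reads
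\begin{equation}\label{eq:theta-affine}
{\textstyle\int_{p'}}\theta^p_g(q^*\xi)=\eta\bigl({\textstyle\int_p}\xi\bigr),
\qquad \xi\in H^r(P,\omega_p).
\end{equation}
The plan is to show that $g'_*\omega_{f'}$ is the value of $f^K$ on the $A$-module $A'$.

\subsection{Three propositions:}\label{ss:three}
For any proper $p:P\to Y$ we have $Rp_*q_*=g_*Rp'_*$. By (D1) there is a unique map
\begin{equation}\label{eq:C}
C_p:q_*p'^!\co_{Y'}\lr p^!g_*\co_{Y'}
\qquad\text{with}\qquad T_p\circ Rp_*(C_p)=g_*T_{p'}.
\end{equation}
Put $c_p=H^{-r}(C_p):q_*\omega_{p'}\to p^KA'$.

\begin{prop}\label{prop:indep}
The map $c_f:=c_p|_X:g'_*\omega_{f'}\to f^KA'$ is the same for all compactifications $p$ of $f$, whatever their fiber dimensions.
\end{prop}

\begin{prop}\label{prop:formula}
If $p$ is proper with fibers of dimension at most $r$, then $c_p$ is an isomorphism, and the composite
\[
\omega_p\otimes_AA'=q_*q^*\omega_p\xrightarrow{\ q_*\theta^p_g\ }q_*\omega_{p'}\xrightarrow{\ c_p\ }p^KA'
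\]
is $w^{p^K}_{A'}$.
\end{prop}

\begin{prop}\label{prop:exact}
If $f$ is Cohen--Macaulay of relative dimension $r$, then $f^K$ is right exact and preserves direct sums.
\end{prop}

The first two are proved in Section~\ref{s:direct} and the third in Section~\ref{s:exact}.

\subsection{Proof of Theorem~\ref{thm:one}(a) and (b):}\label{ss:proof}
By Remark~\ref{rmk:formal}(iii) it is enough to treat affine $Y$ and $Y'$. Restricting Proposition~\ref{prop:formula} to $X$, we find that $c_f$ is invertible and that
\begin{equation}\label{eq:key}
g'_*\bigl(\theta^p_g|_{X'}\bigr)=c_f^{-1}\circ w^{f^K}_{A'}.
\end{equation}
The map $w^{f^K}_{A'}$ depends only on the functor $f^K$, and $c_f$ is independent of $p$ by Proposition~\ref{prop:indep}. If $f$ is Cohen--Macaulay, $w^{f^K}_{A'}$ is invertible by Proposition~\ref{prop:exact} and Lemma~\ref{lem:watts}. Since $g'$ is affine, $g'_*$ is faithful on $X'_{qc}$ and reflects isomorphisms. This proves (a) and (b).\qed

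\section{Direct images along the base change}\label{s:direct}

\subsection{Proof of Proposition~\ref{prop:indep}:}
By (D3) it suffices to compare two compactifications related by a domination $h:P_1\to P_2$. Its base change $h'$ is a domination too. Consider the square
\[
\begin{CD}
q_{2*}Rh'_*p_1'^!\co_{Y'}=Rh_*q_{1*}p_1'^!\co_{Y'} @>{Rh_*C_{p_1}}>> Rh_*p_1^!g_*\co_{Y'}\\
@V{q_{2*}T_{h'}}VV @VV{T_h}V\\
q_{2*}p_2'^!\co_{Y'} @>>{C_{p_2}}> p_2^!g_*\co_{Y'}.
\end{CD}
\]
Apply $Rp_{2*}$ and compose with $T_{p_2}$. By \eqref{eq:Th} and \eqref{eq:C}, the upper route gives
\[
T_{p_1}\circ Rp_{1*}(C_{p_1})=g_*T_{p_1'},
\]
and the lower route gives
\[
g_*\bigl(T_{p_2'}\circ Rp'_{2*}(T_{h'})\bigr)=g_*T_{p_1'}.
\]
So the square commutes, by adjunction. Over $X$ its horizontal arrows are $C_{p_1}|_X$ and $C_{p_2}|_X$, and its vertical arrows are given by the identifications (D3) for $f'$ and $f$. Now take $H^{-r}$.\qed

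\subsection{Proof of Proposition~\ref{prop:formula}:}
Identify $H^r(P,q_*\omega_{p'})$ with $H^r(P',\omega_{p'})$. Equation \eqref{eq:C} and the naturality of truncation give
\begin{equation}\label{eq:c-int}
{\textstyle\int_p^{A'}}\circ\, c_p={\textstyle\int_{p'}}:H^r(P,q_*\omega_{p'})\lr A'.
\end{equation}
For $\cf\in P_{qc}$, \eqref{eq:kleiman} for $p'$ and the isomorphism $b$ give bijections
\begin{align*}
\Hom_P(\cf,q_*\omega_{p'})&=\Hom_{P'}(q^*\cf,\omega_{p'})\\
&\cong\Hom_{A'}\bigl(H^r(P,\cf)\otimes_AA',A'\bigr)
=\Hom_A\bigl(H^r(P,\cf),A'\bigr),
\end{align*}
whose composite is $\varphi\mapsto\int_{p'}\circ\,\varphi$. Thus $(q_*\omega_{p'},\int_{p'})$ represents the same functor as $(p^KA',\int_p^{A'})$. By \eqref{eq:c-int}, $c_p$ is the isomorphism between these two representing pairs.

For $a'\in A'$ let $\theta_{a'}:\omega_p\to q_*\omega_{p'}$ be the map $x\mapsto\theta^p_g(x\otimes a')$. It remains to show that $c_p\circ\theta_{a'}=p^K(\lambda_{a'})$. Let $\xi\in H^r(P,\omega_p)$. Using in turn \eqref{eq:c-int}, \eqref{eq:theta-affine} and the naturality of the integral, we get
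\[
{\textstyle\int_p^{A'}}c_p\theta_{a'}(\xi)
=a'{\textstyle\int_{p'}}\theta^p_g(q^*\xi)
=\lambda_{a'}\bigl({\textstyle\int_p}\xi\bigr)
={\textstyle\int_p^{A'}}p^K(\lambda_{a'})(\xi).
\]
By \eqref{eq:kleiman} the two maps are equal.\qed

\section{Right exactness}\label{s:exact}

\subsection{Projective space:}
We include the proof of the following classical fact, to make plain that it conceals no base change theorem. Let $\pi:\PP=\PP^n_A\to Y$ with $n\ge1$, and write $M(d)=\co_{\PP}(d)\otimes_AM$ for an $A$-module $M$.

\begin{lem}\label{lem:proj}
There is an isomorphism $M(-n-1)[n]\iso\pi^!M$, natural in $M$.
\end{lem}

\begin{proof}
For $d\ge0$ let $S_d$ be the finite free module of forms of degree $d$. Serre's \v Cech computation \cite[III, \S2.1]{ega} gives
\[
R\pi_*M(d)=S_d\otimes_AM,\qquad R\pi_*M(-d-n-1)=(S_d^\vee\otimes_AM)[-n],
\]
the pairing between $S_d$ and $S_d^\vee$ being induced by multiplication. The second formula with $d=0$ yields, by adjunction, a natural map $\varphi:M(-n-1)[n]\to\pi^!M$. Applying $\Hom(\co_{\PP}(-d-n-1),-)$ to $\varphi[i-n]$ gives a map
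\[
H^i(\PP,M(d))\lr\Ext^i_A(S_d^\vee,M).
\]
Both sides vanish for $i\ne0$. For $i=0$ the map is, up to sign, the canonical isomorphism $S_d\otimes_AM\cong\Hom_A(S_d^\vee,M)$. So the cone $\ce$ of $\varphi$ satisfies $R\Gamma(\PP,\ce(e))=0$ for all $e>n$. If $\ce\neq0$, let $H^j(\ce)$ be its lowest non-zero cohomology sheaf. Then $H^j(\PP,\ce(e))=\Gamma(\PP,H^j(\ce)(e))$ is non-zero for large $e$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exact}:}
The assertion is local on $X$. So let $X=\spec R$, where $R\ne0$ is a quotient of $S=A[x_1,\dots,x_n]$ with $n\geq1$. Let $i:P\to\PP$ be the schematic closure of $X\subset\Aff^n_A$. Then $\pi i$ is a compactification of $f$, with $(\pi i)^!\cong i^!\pi^!$ and $P\cap\Aff^n_A=X$. By (D3), (D4) and Lemma~\ref{lem:proj},
\[
\Gamma(X,f^KM)\cong\Ext^{n-r}_S(R,\,S\otimes_AM),
\]
naturally in $M$. The right side preserves direct sums, because $R$ has a resolution by finite free $S$-modules. To see that it is right exact, it suffices to show that $R$ has projective dimension at most $n-r$ over $S$.

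Let $\mathfrak n$ be a maximal ideal of $S$ in the support of $R$, and let $k$ be the residue field of its image in $Y$. Take a minimal free resolution of $R_{\mathfrak n}$ over $S_{\mathfrak n}$. Since $R$ and $S$ are flat over $A$, tensoring with $k$ gives a minimal free resolution, of the same length, of $R_{\mathfrak n}\otimes_Ak$ over $S_{\mathfrak n}\otimes_Ak$. The point $\mathfrak n$ is closed in its fiber. Hence $S_{\mathfrak n}\otimes_Ak$ is regular local of dimension $n$, and $R_{\mathfrak n}\otimes_Ak$ is Cohen--Macaulay of dimension $r$. By the Auslander--Buchsbaum formula the length is $n-r$.\qed

\begin{rem}
Parts (a) and (b) of Theorem~\ref{thm:one} are now proved. The flatness of $f$ and the depth of its fibers entered only in the last paragraph.
\end{rem}

\section{The smooth case}\label{s:smooth}

Let $f$ be smooth of relative dimension $r$, with an $r$-compactification $p$. The schemes $Y$ and $Y'$ are again arbitrary.

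\subsection{Verdier's construction:}\label{ss:construction}
We recall the definition of \eqref{eq:verdier}; see \cite[proof of Theorem 3]{verd} or \cite[\S7.1]{sastry}. The complex $p^!\co_Y|_X$ is $\omega_f[r]$, and $\omega_f$ is invertible. Let $s:Y\to X$ be a section of $f$. Its image $Z$ is closed in $P$ and regularly embedded of codimension $r$. Let $\mathcal I$ be its ideal and put $\cn_s=(\bigwedge^rs^*\mathcal I)^\vee$. The fundamental local isomorphism \cite[III, \S7]{RD} and the equality $ps=1_Y$ give
\[
\rho_s:s^*\omega_p\otimes\cn_s\iso s^!p^!\co_Y\iso\co_Y .
\]

We spell out the two arrows. Locally on $Y$ we may assume that $Y=\spec A$, that $Z$ lies in an affine open $V\subset X$, and that $\mathcal I|_V$ has generators $t=(t_1,\dots,t_r)$ whose Koszul complex $K(t)$ resolves $\co_Z$. Let $t^\vee$ be the generator of $\cn_s$ dual to $t_1\wedge\dots\wedge t_r$. A section $x\in\Gamma(V,\omega_p)$ is a map from $K(t)^{-r}=\co_V$ to $\omega_p|_V$, hence a map of complexes $K(t)\to\omega_p|_V[r]$. Since $Z$ is closed in $P$ and contained in $V$, maps out of $\co_Z$ are the same in the derived categories of $V$ and of $P$. So $x$ defines
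\[
\alpha_{x,t}:\co_Z\lr\omega_p[r]\qquad\text{on }P.
\]
The first arrow of $\rho_s$ sends $s^*x\otimes t^\vee$ to $\alpha_{x,t}$, viewed as a section of $s^!p^!\co_Y$ by (D4). (Other sign conventions multiply this by a sign depending only on $r$, which affects nothing below.) The second arrow is the counit $T_p\circ Rp_*(T_s)$ of the composite adjunction, and $T_s$ is induced by the surjection $\varepsilon:\co_P\to\co_Z$. Hence
\begin{equation}\label{eq:rho}
\rho_s(s^*x\otimes t^\vee)={\textstyle\int_p}(\alpha_{x,t}\circ\varepsilon),
\qquad
\alpha_{x,t}\circ\varepsilon\in\Hom(\co_P,\omega_p[r])=H^r(P,\omega_p).
\end{equation}

Now let $\pi:X\times_YP\to X$ be the first projection. It is the base change of $p$ along $f$, and it is an $r$-compactification of the smooth map $X\times_YX\to X$. The diagonal $\delta$ is a section, with $\cn_\delta=(\Omega^r_f)^\vee$. By Remark~\ref{rmk:formal}(ii), $\theta^p_f$ is the flat base change isomorphism. Verdier's isomorphism \eqref{eq:verdier} is obtained by tensoring $\Omega^r_f$ with
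\begin{equation}\label{eq:v}
v_f:\ \omega_f\otimes\cn_\delta
\xrightarrow{\ \delta^*\theta^p_f\otimes1\ }\delta^*\omega_\pi\otimes\cn_\delta
\xrightarrow{\ \rho_\delta\ }\co_X .
\end{equation}

\subsection{Base change for a section:}\label{ss:section}

\begin{lem}\label{lem:section}
Let $s$ be a section of $f$ and $s'$ its base change along $g$. Under the natural identifications $g^*\cn_s=\cn_{s'}$ and $g^*s^*=s'^*q^*$,
\[
\rho_{s'}\circ(s'^*\theta^p_g\otimes1)=g^*\rho_s .
\]
\end{lem}

\begin{proof}
We may assume that $g$ comes from $\eta:A\to A'$ and that $V$ and $t$ are as above. Put $t'=q^*t$. For $x\in\Gamma(V,\omega_p)$ put $x'=\theta^p_g(q^*x)$.

The augmented complex $K(t)\to\co_Z$ is bounded, exact and $A$-flat in each degree. So $q^*K(t)=K(t')$ resolves $\co_{Z'}$. In other words $Lq^*\co_Z=\co_{Z'}$, and $Lq^*\varepsilon$ is the surjection $\varepsilon':\co_{P'}\to\co_{Z'}$. The composite
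\[
\co_{Z'}=Lq^*\co_Z\xrightarrow{\ Lq^*\alpha_{x,t}\ }Lq^*\omega_p[r]\lr q^*\omega_p[r]
\xrightarrow{\ \theta^p_g\ }\omega_{p'}[r]
\]
is represented on $V'$ by the map $K(t')\to\omega_{p'}|_{V'}[r]$ which is $x'$ in degree $-r$. It is therefore $\alpha_{x',t'}$. Composing with $\varepsilon'$ we get
\[
\alpha_{x',t'}\circ\varepsilon'=\theta^p_g\bigl(q^*(\alpha_{x,t}\circ\varepsilon)\bigr)
\qquad\text{in }H^r(P',\omega_{p'}).
\]
Apply $\int_{p'}$. By \eqref{eq:rho} and \eqref{eq:theta-affine},
\[
\rho_{s'}(s'^*x'\otimes t'^\vee)=\eta\bigl(\rho_s(s^*x\otimes t^\vee)\bigr).
\]
The sections $s^*x\otimes t^\vee$ generate $s^*\omega_p\otimes\cn_s$, so the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}(c):}\label{ss:diagonal}
Let $\pi':X'\times_{Y'}P'\to X'$ and $\delta'$ be the projection and the diagonal for $f'$. They are the base changes of $\pi$ and $\delta$ along $g':X'\to X$. The identification $g'^*\cn_\delta=\cn_{\delta'}$ is dual to the canonical identification $g'^*\Omega^r_f=\Omega^r_{f'}$, since both come from the ideal of the diagonal.

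Let $\mathrm{pr}:X'\times_{Y'}P'\to P'$ be the second projection. Remark~\ref{rmk:formal}(i), applied to each of the factorizations $fg'=gf'$, gives
\[
\theta^{\pi}_{g'}\circ(g'\times q)^*\theta^p_f
=\theta^p_{fg'}
=\theta^{p'}_{f'}\circ\mathrm{pr}^*\theta^p_g .
\]
Pull this back along $\delta'$. Since $(g'\times q)\delta'=\delta g'$ and $\mathrm{pr}\circ\delta'$ is the inclusion of $X'$ in $P'$, we obtain
\[
\delta'^*\theta^{\pi}_{g'}\circ g'^*\delta^*\theta^p_f
=\delta'^*\theta^{p'}_{f'}\circ\theta^f_g .
\]
Tensor with $\cn_{\delta'}$ and compose with $\rho_{\delta'}$. Lemma~\ref{lem:section}, for the section $\delta$ and the base change $g'$, says that $\rho_{\delta'}\circ(\delta'^*\theta^\pi_{g'}\otimes1)=g'^*\rho_\delta$. In view of \eqref{eq:v}, the result is
\[
g'^*v_f=v_{f'}\circ(\theta^f_g\otimes1).
\]
Tensoring with $g'^*\Omega^r_f=\Omega^r_{f'}$ gives (c). This completes the proofs of Theorems~\ref{thm:one} and~\ref{thm:two}.\qed

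\end{document}
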